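\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
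\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}

\title[Frobenius monoidal functors between Dijkgraaf--Witten categories]
{Classification of separable Frobenius monoidal functors between Dijkgraaf--Witten categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20, 18M15, 20C20}

\begin{abstract}
We classify the separable, braided, ribbon Frobenius monoidal functors $\cZ(\Vect_K^\eta)\to\cZ(\Vect_G^\omega)$, for arbitrary finite groups and $3$-cocycles, over algebraically closed fields of characteristic different from $2$. The functors are not assumed to be exact. The induction functor of Hannah, Laugwitz and Ros Camacho is one member of the list, and their classification of \'etale algebras is the case $K=1$. In characteristic $2$ we classify the exact functors for every $K$, and all the functors when $K$ has cyclic Sylow $2$-subgroups. For the remaining groups $K$ we construct infinite families of non-exact functors with a fixed target.
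\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The Dijkgraaf--Witten (DW) category $\cZ(\Vect_G^\omega)$ of a finite group $G$ and a $3$-cocycle $\omega$ \cite{DPR} is a modular category, which is not semisimple if the characteristic divides $|G|$. Commutative algebras in DW categories govern extensions of orbifold conformal field theories. Frobenius monoidal functors transport Frobenius algebras between categories without being required to preserve tensor products.

Hannah, Laugwitz and Ros Camacho \cite{HLR} proved two theorems on this subject, both in arbitrary characteristic. The first says that induction from a subgroup is a separable, braided, ribbon Frobenius monoidal functor between DW categories. The second describes all connected \'etale algebras in a DW category by quadruples $(H,N,\kappa,\epsilon)$, extending work of Davydov \cite{Dav} and Davydov--Simmons \cite{DS} in characteristic zero. Further Frobenius monoidal functors between centers were later constructed by Flake, Laugwitz and Posur \cite{FLP}.

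A connected \'etale algebra is the same as a connected separable braided Frobenius monoidal functor out of $\Vect$, the DW category of the trivial group. Thus the two theorems of \cite{HLR} are parts of one problem: \emph{find all such functors between two given DW categories}. This is the problem we treat. In positive characteristic it does not formally reduce to a problem about algebras, because a Frobenius monoidal functor need not be exact on either side.

\subsection{Statements of results}

Let $\Bbbk$ be algebraically closed of characteristic $p\ge0$; the notation $p\nmid n$ means $n\ne0$ in $\Bbbk$. All functors are $\Bbbk$-linear, and none is assumed exact unless we say so. We abbreviate ``separable braided Frobenius monoidal'' to \emph{SBF} and write $\cZ(G,\omega)$ for the DW category. An SBF functor into a DW category is uniquely a direct sum of \emph{connected} ones, that is, of functors $F$ with $\dim\Hom(\one,F(\one))=1$.

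Fix $(K,\eta)$ and $(G,\omega)$. Let $\bd=(H,N,\kappa,\epsilon)$ be a quadruple as in \cite{DS,HLR} for the group $K\times G$ and the cocycle $\eta^{-1}\times\omega$. So $N\lhd H\le K\times G$, and the functions $\kappa\colon N\times N\to\Bbbk^\times$ and $\epsilon\colon H\times N\to\Bbbk^\times$ satisfy \eqref{eq:datum} below. Writing $n_K$ and $H_G$ for images under the two projections, we attach to $\bd$ the functor
\[
F_\bd\colon\cZ(K,\eta)\to\cZ(G,\omega),\qquad
F_\bd(V)=\Ind_{H_G}^G\bigg(\Big(\bigoplus_{n\in N}V_{n_K}\otimes e_n\Big)^{H\cap K}\bigg).
\]
We call $\bd$ \emph{admissible} if
\begin{itemize}
\item the projection $N\to K$ is surjective,
\item the homomorphism $H\cap K\to\Hom(N\cap G,\Bbbk^\times)$ given by $\epsilon$ is injective, and
\item $p\nmid|N\cap G|$.
\end{itemize}

\begin{Theorem*}[see Theorems \ref{thm:exact} and \ref{thm:class}]
In every characteristic, $\bd\mapsto F_\bd$ is a bijection from equivalence classes of admissible data to isomorphism classes of exact connected SBF functors $\cZ(K,\eta)\to\cZ(G,\omega)$. These functors are all ribbon. Moreover:
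\begin{enumerate}
\item[(a)] If $p\ne2$, then every connected ribbon SBF functor is on this list.
\item[(b)] If $p\ne2,3$, or if $p\nmid|K|$, then every connected SBF functor is on this list.
\end{enumerate}
\end{Theorem*}

The diagonal copy of a subgroup $K\le G$ gives the first theorem of \cite{HLR}, and $K=1$ gives the second. Theorem \ref{thm:class} also classifies the exact braided Frobenius monoidal functors with $F(\one)$ simple, whether separable or not. The hypotheses on $p$ are sharp: the conclusion of (a) fails for some target whenever $p=2$ divides $|K|$, and that of (b) whenever $p\in\{2,3\}$ divides $|K|$. In characteristic $2$ we have the following alternative.

\begin{Theorem*}[see Theorems \ref{thm:infinite} and \ref{thm:cyclic}]
Let $p=2$ and let $K_2$ be a Sylow $2$-subgroup of $K$.
\begin{enumerate}
\item[(a)] If $K_2$ is cyclic, then the connected SBF functors $\cZ(K,\eta)\to\cZ(G,\omega)$, exact or not, are classified by a subgroup $Q\le K_2$ together with an admissible datum for $C_K(Q)\times D_Q\times G$ in the relative sense of Definition \ref{def:adm}. Here $D_Q$ is an explicit elementary abelian $2$-group.
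\item[(b)] If $K_2$ is not cyclic, then there are infinitely many non-isomorphic connected ribbon SBF functors $\cZ(K,\eta)\to\cZ(C_K(K_2),\eta)$.
\end{enumerate}
\end{Theorem*}

Consequently, the number of connected ribbon SBF functors from $\cZ(K,\eta)$ to each DW category is finite if and only if $p\neq2$ or $K_2$ is cyclic, and in all these cases we list them. We do not parametrize the non-exact functors when $p=2$ and $K_2$ is not cyclic, nor the non-ribbon ones when $p=3$.

We use several ideas from earlier work. Braided equivalences of DW categories in characteristic zero were described through the product group in \cite{Dav,GP}; see \cite{SY} for equivalences of general non-semisimple centers. Szlach\'anyi \cite{Sz} related separable Frobenius monoidal functors to strong monoidal functors into bimodules. For $p=0$ our first theorem could presumably also be assembled from \cite{Sz,DS} and the description of \'etale algebras in Deligne products \cite{DNO}. That route is closed when $p$ divides $|K|$, where even the identity functor corresponds to an algebra that is not \'etale.

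Our non-exact functors combine the Brauer construction \cite{Bro} (compare Smith theory \cite{Tr}) with semisimplification \cite{EO}. Non-exact symmetric monoidal functors are studied in \cite{BFRSW,CEO,CF,Sh}, and the equivalence of exactness and faithfulness for strong monoidal functors of tensor categories is known from \cite{CEOP}.

Section \ref{sec:back} collects background. In Section \ref{sec:res} we prove automatic exactness, classify the exact functors, and then treat the non-exact ones. Appendix \ref{app} contains two lemmas on modules over $2$-groups.

\section{Background}\label{sec:back}

\subsection{Frobenius monoidal functors}

We follow \cite{EGNO} for tensor categories and suppress associators in this subsection. A \emph{Frobenius monoidal functor} $F$ has a lax monoidal structure $(\mu,u)$ and an oplax monoidal structure $(\nu,\varepsilon)$ such that
\begin{equation}\label{eq:frob}
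\begin{aligned}
\nu_{U\otimes V,W}\,\mu_{U,V\otimes W}&=(\mu_{U,V}\otimes\id)(\id\otimes\nu_{V,W}),\\
\nu_{U,V\otimes W}\,\mu_{U\otimes V,W}&=(\id\otimes\mu_{V,W})(\nu_{U,V}\otimes\id).
\end{aligned}
\end{equation}
It is \emph{separable} if $\mu\nu=\id$, \emph{braided} if $\mu$ and $\nu$ commute with the braidings, and \emph{ribbon} if $F(\theta_V)=\theta_{F(V)}$. Braided strong monoidal functors are SBF, and so are composites and direct sums of SBF functors. The object $A=F(\one)$ is a Frobenius algebra, with product $m$ and coproduct $\Delta$, and each $F(V)$ is an $A$-bimodule.

The next lemma is essentially due to Day--Pastro \cite{DP} and Balan \cite{Bal}.

\begin{Lemma}\label{lem:pairing}
Let $(F,\mu,u)$ be a lax monoidal functor of rigid categories. A morphism $\varepsilon\colon F(\one)\to\one$ is the counit of a Frobenius monoidal structure extending $(\mu,u)$ if and only if all the pairings $b_V=\varepsilon F(\ev_V)\mu_{V^*,V}$ are non-degenerate. This structure is determined by $\varepsilon$, and it is braided if $\mu$ is.
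\end{Lemma}

\begin{proof}
Put $\lambda_V=F(\ev_V\otimes\id)\mu\colon F(V^*)\otimes F(V\otimes W)\to F(W)$. Given a Frobenius structure, \eqref{eq:frob} shows that $q_V=\nu_{V,V^*}F(\coev_V)u$ is a coevaluation for $b_V$ \cite[Theorem 2]{DP}, and that
\begin{equation}\label{eq:nu}
\nu_{V,W}=(\id\otimes\lambda_V)(q_V\otimes\id).
\end{equation}
Since $b_V$ determines $q_V$, this proves necessity and uniqueness.

Conversely, let each $b_V$ have a coevaluation $q_V$, and define $\nu$ by \eqref{eq:nu}. Associativity gives $b_W(\id\otimes\lambda_V)=b_{V\otimes W}(\mu_{W^*,V^*}\otimes\id)$. Hence $\nu_{V,W}$ is the transpose of $\mu_{W^*,V^*}$, and $\varepsilon$ is the transpose of $u$. So $(\nu,\varepsilon)$ is an oplax structure, which is braided if $\mu$ is. The second relation in \eqref{eq:frob} follows from \eqref{eq:nu} and associativity. For the first, put $\rho=F(\id\otimes\ev_U)\mu\colon F(V^*\otimes U^*)\otimes F(U)\to F(V^*)$. Then
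\[
(\mu_{U,V}\otimes\id)(\id\otimes q_V)=(\id\otimes\rho)(q_{U\otimes V}\otimes\id),
\]
because both sides become $\rho$ when the first output is paired with $F(V^*\otimes U^*)$. It remains to apply $\lambda_V$ and use $\lambda_V(\rho\otimes\id)=\lambda_{U\otimes V}(\id\otimes\mu_{U,V\otimes W})$.
\end{proof}

\begin{Lemma}[cf.\ \cite{Sz}]\label{lem:sep}
A Frobenius monoidal functor of tensor categories is separable if and only if $m\Delta=\id_A$ and every $\mu_{V,W}$ is an epimorphism. In this case $\mu$ induces isomorphisms $F(V)\otimes_AF(W)\cong F(V\otimes W)$.
\end{Lemma}

\begin{proof}
The conditions are clearly necessary. Assume them, and write $\mu=\bar\mu\pi$, where $\pi$ is the projection onto the relative tensor product. By \eqref{eq:frob},
\[
\nu_{V,W}\mu_{V,W}=(\mu_{V,\one}\otimes\mu_{\one,W})(\id\otimes\Delta u\otimes\id).
\]
As $m\Delta u=u$, we get $\pi\nu\mu=\pi$. Thus $\pi\nu\bar\mu=\id$ and $\mu\nu\mu=\mu$. Since $\mu$ is an epimorphism, $\mu\nu=\id$ and $\bar\mu$ is invertible.
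\end{proof}

\subsection{Dijkgraaf--Witten categories}

Groups are finite, cochains are normalized, and ${}^hg=hgh^{-1}$. We use the twisted Yetter--Drinfeld model of \cite[Section 2.5]{HLR}. Set
\[
\tau(h,k)(a)=\frac{\omega(h,k,a)\,\omega({}^{hk}a,h,k)}{\omega(h,{}^ka,k)},\qquad
\gamma(h)(a,b)=\frac{\omega(h,a,b)\,\omega({}^ha,{}^hb,h)}{\omega({}^ha,h,b)}.
\]
Both functions equal $1$ if one of their arguments is $1$. An object of $\cZ(G,\omega)$ is a finite-dimensional $G$-graded space $V$ with isomorphisms $h\colon V_a\to V_{{}^ha}$ for $h\in G$, such that $h(kv)=\tau(h,k)(a)\,(hk)v$ for $v\in V_a$. The associator in degrees $a,b,c$ is $\omega(a,b,c)^{-1}$. For $v\in V_a$ and $w\in W_b$ we have
\[
h(v\otimes w)=\gamma(h)(a,b)\,hv\otimes hw,\qquad c(v\otimes w)=aw\otimes v,\qquad\theta(v)=av.
\]
The objects of degree $1$ form $\Rep(G)$. Cohomologous cocycles give ribbon categories that are equivalent by a functor which is the identity on $\Rep(G)$.

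For $H\le G$, the functor $\Ind_H^G\colon\cZ(H,\omega)\to\cZ(G,\omega)$ sends $V$ to $\bigoplus_{g\in G/H}gV$. Its lax structure vanishes between different summands and is the identity on the summand $V\otimes W$. It is SBF by \cite[Propositions 3.9 and 3.10]{HLR}.

We need a small variant. Suppose that $Z\le G$ is central and $\omega$ is inflated from $G/Z$. The objects on which $Z$ acts trivially form a finite ribbon subcategory $\cZ_Z(G,\omega)$. Those supported on the conjugacy class of $a$ are equivalent to modules over a twisted group algebra of $C_G(a)/Z$. In particular, each class supports a non-zero object, and $\Bbbk[G/Z]$, placed in degree $1$, is projective. The reader may take $Z=1$ until Section \ref{sec:cyclic}.

\subsection{Commutative algebras}

\begin{Definition}[\cite{DS,HLR}]
A \emph{datum} for $(G,\omega)$ is a tuple $\bd=(H,N,\kappa,\epsilon)$ consisting of subgroups $N\lhd H\le G$, a $2$-cochain $\kappa$ on $N$, and scalars $\epsilon_h(n)\in\Bbbk^\times$, such that for $h,k\in H$ and $n,m,l\in N$,
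\begin{equation}\label{eq:datum}
\begin{aligned}
\omega(n,m,l)&=\frac{\kappa(n,m)\kappa(nm,l)}{\kappa(m,l)\kappa(n,ml)},&
\tau(h,k)(n)&=\frac{\epsilon_h({}^kn)\epsilon_k(n)}{\epsilon_{hk}(n)},\\
\gamma(h)(n,m)&=\frac{\epsilon_h(nm)\,\kappa({}^hn,{}^hm)}{\epsilon_h(n)\epsilon_h(m)\,\kappa(n,m)},\quad&
\kappa({}^nm,n)&=\epsilon_n(m)\kappa(n,m).
\end{aligned}
\end{equation}
\end{Definition}

These equations say that $B=\bigoplus_{n\in N}\Bbbk e_n$, with $e_n$ of degree $n$ and
\[
e_ne_m=\kappa(n,m)^{-1}e_{nm},\qquad he_n=\epsilon_h(n)e_{{}^hn},
\]
is a commutative algebra in $\cZ(H,\omega)$. Put $A(\bd)=\Ind_H^G(B)$. This algebra is the direct product of the translates $gB$. Its twist is trivial, because $\epsilon_n(n)=1$.

Two data are \emph{equivalent} if they are related by rescaling the basis $e_n$ and by passing to the basis $ge_n$ of $gB$, for some $g\in G$. The second move replaces $H,N$ by ${}^gH,{}^gN$ and $\kappa,\epsilon$ by
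\[
\kappa'({}^gn,{}^gm)=\gamma(g)(n,m)\kappa(n,m),\qquad
\epsilon'_{{}^gh}({}^gn)=\frac{\tau({}^gh,g)(n)}{\tau(g,h)(n)}\,\epsilon_h(n).
\]
There are finitely many equivalence classes, since $H^2(N,\Bbbk^\times)$ is finite and $\kappa$ determines each $\epsilon_h$ up to a character of $N$.

An algebra is \emph{simple} if it has exactly two ideals. Part (a) of the next lemma is proved by the argument of \cite{Dav,DS}, with simplicity in place of separability.

\begin{Lemma}\label{lem:alg}
\begin{enumerate}
\item[(a)] The map $\bd\mapsto A(\bd)$ is a bijection from classes of data to isomorphism classes of simple commutative algebras in $\cZ(G,\omega)$.
\item[(b)] The algebra $A(\bd)$ is connected and has a Frobenius counit, unique up to a scalar. It is separable if and only if $p\nmid|N|$. In that case exactly one counit gives $m\Delta=\id$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $X$ be simple and commutative. For $x\in X_1$ and $y\in X_g$, commutativity gives $xy=yx=(gx)y$. A $G$-stable ideal $J$ of $X_1$ generates an ideal of $X$ whose degree $1$ part is $J$. Hence $X_1$ is reduced, and $G$ permutes its primitive idempotents transitively. Let $e$ be one of them, $H$ its stabilizer, and $B=eX$. If $0\ne y\in B_g$, then $y=ey=(ge)y$, so $g\in H$. Thus $B$ is a commutative algebra in $\cZ(H,\omega)$ with $B_1=\Bbbk e$, and $X\cong\Ind_H^G(B)$.

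The spaces $\{y\in B_g\mid yB_{g^{-1}}=0\}$ form an $H$-stable right ideal of $B$ not containing $e$. It induces a proper ideal of $X$, and so is zero. Therefore each non-zero $y\in B_g$ has a right inverse in $B_{g^{-1}}$. Associativity holds up to non-zero scalars, so left multiplication by $y$ is surjective on $B$, hence bijective. It follows that $B_g=\Bbbk y$ and that the support of $B$ is a subgroup $N\lhd H$. The structure constants of $B$ form a datum $\bd$, and $X\cong A(\bd)$.

Conversely, a non-zero ideal of $A(\bd)$ contains some $ge_n$, hence a primitive idempotent, hence $1$. An isomorphism $A(\bd)\cong A(\bd')$ matches primitive idempotents and the homogeneous lines in the corresponding factors. So one exists precisely when the data are equivalent.

(b) Write $A=A(\bd)$. We have $\Hom(\one,A)=(A_1)^G=\Bbbk$. Let $\varepsilon\colon A\to\one$ send each primitive idempotent to $1$. The pairing $\varepsilon m$ is non-degenerate, with coevaluation $\sum_n\kappa(n,n^{-1})e_n\otimes e_{n^{-1}}$ on $B$. Thus $m\Delta=|N|\,\id$. Since $A$ is self-dual, $\Hom(A,\one)=\Bbbk\varepsilon$. For a Frobenius algebra, bimodule maps $A\to A\otimes A$ correspond to morphisms $A\to\one$, so here they are the multiples of $\Delta$. The remaining claims follow.
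\end{proof}

\begin{Lemma}\label{lem:mod}
Let $A=A(\bd)$ and $e=e_1$. Let $U$ be a right and $W$ a left $A$-module in $\cZ(G,\omega)$.
\begin{enumerate}
\item[(a)] $\dim(U\otimes_AW)=\dim U\dim W/\dim A$.
\item[(b)] If $U\ne0$, a complex $C$ of left modules is exact if and only if $U\otimes_AC$ is exact.
\item[(c)] If $v\in Ue$ and $w\in eW$ are non-zero and homogeneous, then $v\otimes_Aw\ne0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The spaces $U$, $W$ and $U\otimes_AW$ are direct sums of $|G:H|$ translates of $Ue$, $eW$ and $Ue\otimes_BeW$, respectively. Right multiplication by $e_n$ maps $(Ue)_g$ bijectively onto $(Ue)_{gn}$. So $Ue$ is the free $B$-module in $\Vect_G^\omega$ on $U'=\bigoplus_g(Ue)_g$, where $g$ runs through any transversal of $G/N$. Hence $Ue\otimes_BeW\cong U'\otimes eW$, naturally in $W$. This gives all three claims; for (c), take a transversal containing the degree of $v$.
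\end{proof}

\begin{Lemma}\label{lem:dec}
An \'etale algebra in $\cZ(G,\omega)$ is a product of simple algebras. An SBF functor into $\cZ(G,\omega)$ is uniquely a direct sum of connected SBF functors, and $F(\one)$ is simple if $F$ is connected.
\end{Lemma}

\begin{proof}
Let $A$ be \'etale. Its bimodules in the semisimple category $\Vect_G^\omega$ are semisimple. So an ideal of $A$ has the form $fA$ for an idempotent $f\in A_1$. This $f$ is $G$-invariant, being the unit of the ideal. Thus $A=\prod_if_iA$ with simple factors.

If $A=F(\one)$, the left and right actions of $f_i$ on $F(V)$ agree, since $\mu$ is braided and $f_i$ has degree $1$. By associativity and \eqref{eq:frob}, both $\mu$ and $\nu$ respect the decomposition $F=\bigoplus_if_iF$. Any decomposition into connected summands comes from the same idempotents.
\end{proof}

\section{Results}\label{sec:res}

Throughout this section, $\cD=\cZ(G,\omega)$.

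\subsection{Automatic exactness}

Let $\cB$ be a braided finite tensor category. Recall that its projective objects are injective and are closed under duals and under tensoring with arbitrary objects. For a connected SBF functor $F\colon\cB\to\cD$, put
\[
d_F(V)=\dim F(V)/\dim F(\one)\in\mathbb Q_{\ge0}.
\]
This function is additive on direct sums. By Lemmas \ref{lem:sep}, \ref{lem:mod} and \ref{lem:dec}, it is multiplicative on tensor products.

\begin{Lemma}\label{lem:crit}
Let $F\colon\cB\to\cD$ be a connected SBF functor.
\begin{enumerate}
\item[(a)] If $F(R)\ne0$ and $C$ is a complex such that $R\otimes C$ is contractible, then $F(C)$ is exact.
\item[(b)] The functor $F$ is exact if and only if $F(P)\neq0$ for some projective $P$. In this case $d_F=\FPdim$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The complex $F(R)\otimes_AF(C)\cong F(R\otimes C)$ is contractible, so (a) follows from Lemma \ref{lem:mod}(b). Short exact sequences split after tensoring with a projective, which gives one direction of (b). If $F$ is exact, then $d_F$ is a character of the Grothendieck ring that is non-negative on simple objects. It therefore equals $\FPdim$ \cite[Proposition 3.3.6]{EGNO}, which is positive on non-zero objects.
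\end{proof}

\begin{Theorem}\label{thm:exact}
An SBF functor $F\colon\cB\to\cD$ is exact in each of the following cases:
\begin{enumerate}
\item[(a)] $p\ne2$, $\cB$ is any finite ribbon category, and $F$ is ribbon;
\item[(b)] $\cB=\cZ(K,\eta)$, and $p\ge5$ or $p\nmid|K|$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may assume that $F$ is connected.

(a) Suppose that $F$ is not exact, so that it kills all projectives. Choose an exact sequence $0\to U\xrightarrow{i}P\to\one\to0$ with $P$ projective. Compare it with the exact sequence $0\to U\to U\otimes P^*\to U\otimes U^*\to0$. Schanuel's lemma for injectives gives $(U\otimes U^*)\oplus P\cong\one\oplus(U\otimes P^*)$. Hence $d_F(U)d_F(U^*)=1$, and $F(U)\neq0$.

Since $\theta_\one=\id$, we have $\theta_P-\id=ir$ for some $r\colon P\to U$. Then $\theta_U-\id=ri$ factors through $P$. So $\theta_{F(U)}=F(\theta_U)=\id$.

Next consider the exact sequence
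\[
0\to U\otimes U\xrightarrow{(\id\otimes i,\,-i\otimes\id)}(U\otimes P)\oplus(P\otimes U)
\xrightarrow{i\otimes\id+\id\otimes i}P\otimes P\to\one\to0 .
\]
The braiding gives an endomorphism of this sequence. It is the identity on $\one$, is $c_{P,P}$ on $P\otimes P$, exchanges the two middle summands, and is $-c_{U,U}$ on the left. By the comparison theorem for projective resolutions, it is homotopic to the identity. So $\id+c_{U,U}$ factors through a projective, and $F(c_{U,U})=-\id$.

Write $F(\one)=A(\bd)$ and $e=e_1$. Choose a non-zero homogeneous $v\in F(U)e=eF(U)$. In $\cD$ we have $c(v\otimes v)=\theta(v)\otimes v=v\otimes v$. Therefore
\[
\mu(v\otimes v)=\mu c(v\otimes v)=F(c_{U,U})\mu(v\otimes v)=-\mu(v\otimes v).
\]
But $\mu(v\otimes v)\ne0$ by Lemmas \ref{lem:sep} and \ref{lem:mod}(c). This contradicts $p\ne2$.

(b) If $p\nmid|K|$, then $\cB$ is semisimple and there is nothing to prove. Let $p\ge5$ and let $K_p$ be a Sylow $p$-subgroup. Then $\one$ is a summand of $\Bbbk[K/K_p]\in\Rep(K)$. So we can choose $Q\le K_p$ minimal with $F(\Bbbk[K/Q])\ne0$. If $Q=1$, then Lemma \ref{lem:crit}(b) applies.

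Otherwise take $Q'\lhd Q$ of index $p$. The composite of inflation, induction and $F$,
\[
\Rep(Q/Q')\to\Rep(Q)\to\Rep(K)\to\cD,
\]
is a non-zero SBF functor that kills the regular module. Let $F'$ be a connected summand. Let $J_i$ be the Jordan block of size $i$ for $Q/Q'$, and put $d_i=d_{F'}(J_i)$ and $x=d_2$. The rule $J_2\otimes J_i\cong J_{i-1}\oplus J_{i+1}$ for $1\le i<p$ gives
\[
d_0=0,\qquad d_1=1,\qquad d_{i+1}=xd_i-d_{i-1},\qquad d_p=0.
\]
So the non-negative rational number $x$ is a root of a monic integer polynomial, and is thus an integer. If $x\ge2$, the $d_i$ increase strictly. If $x=0$, then $d_3=-1$, and if $x=1$, then $d_4=-1$. All three cases are impossible.
\end{proof}

\subsection{Functors from algebras on the product group}

Let $Z\le K$ be central, with $\eta$ inflated from $K/Z$. Set
\[
\cB=\cZ_Z(K,\eta),\qquad\cE=\cZ_Z(K\times G,\eta^{-1}\times\omega).
\]
We regard $K$ and $G$ as subgroups of $K\times G$ and write $h=(h_K,h_G)$. For $X\in\cE$ and $V\in\cB$, the diagonal action of $K$ on $\bigoplus_{a,g}V_a\otimes X_{(a,g)}$ is linear, because the factors coming from $\eta$ cancel. It commutes with the twisted $G$-action on $X$. We obtain a functor
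\[
F_X\colon\cB\to\cD,\qquad F_X(V)_g=\Big(\bigoplus_{a\in K}V_a\otimes X_{(a,g)}\Big)^K .
\]

\begin{Proposition}\label{prop:kernel}
The assignment $X\mapsto F_X$ is an equivalence from $\cE$ to the category of left exact functors $\cB\to\cD$. It induces an equivalence from commutative algebras in $\cE$ to left exact braided lax monoidal functors. If $\theta_X=\id$, then $F_X$ is ribbon.
\end{Proposition}

\begin{proof}
Let $\cB^\vee=\cZ_Z(K,\eta^{-1})$. Give the linear dual $V^\vee$ the contragredient action, and place $(V_a)^*$ in degree $a$. This is an anti-equivalence $\cB\to\cB^\vee$ with $(V\otimes W)^\vee=V^\vee\otimes W^\vee$, and
\[
F_X(V)=\Hom_{\cB^\vee}(V^\vee,X).
\]
Call the projections onto $G$-degrees and the operators $g\in G$ the \emph{structure operators}. An object of $\cE$ is an object of $\cB^\vee$ with structure operators acting by endomorphisms, subject to the relations defining $\cD$. A left exact functor from a finite abelian category to $\Vect$ is representable. The first claim thus follows from the Yoneda lemma.

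Reordering tensor factors gives morphisms in $\cD$,
\[
\phi\colon F_X(V)\otimes F_Y(W)\to F_{X\otimes Y}(V\otimes W),\qquad
(v\otimes x)\otimes(w\otimes y)\mapsto(v\otimes w)\otimes(x\otimes y).
\]
They intertwine the associator of $\cD$ with the product of the associators of $\cB$ and $\cE$, since $\eta$ cancels.

They intertwine the braidings in the same sense. Indeed, let $\xi=\sum_a\xi_a\in F_X(V)_g$, with $\xi_a\in V_a\otimes X_{(a,g)}$, and let $\zeta=\sum w\otimes y\in F_Y(W)$. By $K$-invariance, $g\zeta=\sum aw\otimes(a,g)y$ for every $a$. Inserting this in $c(\xi\otimes\zeta)=\sum_ag\zeta\otimes\xi_a$ gives $\phi c=F_{c_{X,Y}}(c_{V,W})\phi$. Likewise $a\xi_a=\xi_a$ gives $\theta_{F_X(V)}=F_{\theta_X}(\theta_V)$, which proves the last claim.

By the Yoneda lemma in each variable, natural linear maps
\[
F_{X_1}(V_1)\otimes\dots\otimes F_{X_r}(V_r)\to F_Y(V_1\otimes\dots\otimes V_r)\qquad(r\ge0)
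\]
are exactly the maps $F_f\circ\phi$, for a unique $f\colon X_1\otimes\dots\otimes X_r\to Y$ in $\cB^\vee$. Such a map commutes with the structure operators if and only if $f$ does, that is, if and only if $f$ is a morphism in $\cE$. Taking $r=0,2$, we see that pairs $(\mu,u)$ on $F_X$ correspond to pairs of morphisms $X\otimes X\to X$ and $\one\to X$. By uniqueness for $r\le3$ and the properties of $\phi$, associativity, unitality and commutativity correspond on the two sides, and so do homomorphisms.
\end{proof}

The algebra $A(\bd)$ of a datum for $(K\times G,\eta^{-1}\times\omega)$ lies in $\cE$ if and only if $Z\le H$ and $\epsilon_z=1$ for all $z\in Z$. We then say that $\bd$ is \emph{trivial on $Z$}, and we put $F_\bd=F_{A(\bd)}$. This is a ribbon braided lax monoidal functor. To describe it, set
\[
S=(H\cap K)/Z,\qquad M=N\cap G,\qquad T(V)=\bigoplus_{n\in N}V_{n_K}\otimes e_n .
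\]
The space $T(V)$ is graded by $n_G$, and $h\in H$ acts on it by $v\otimes e_n\mapsto h_Kv\otimes he_n$. This restricts to a linear action of $S$ that preserves the grading. The products
\begin{equation}\label{eq:prod}
T(V)\otimes T(W)\to T(V\otimes W),\qquad(v\otimes e_n)(w\otimes e_{n'})=(v\otimes w)\otimes e_ne_{n'},
\end{equation}
are $S$-equivariant.

The $K$-orbits on $(K\times G)/H$ are indexed by $G/H_G$, and $F_\bd(V)$ decomposes accordingly. Projection from $A(\bd)$ onto $B$ identifies the summand of the base orbit with $T(V)^S$. Since $A(\bd)$ is the product of the translates of $B$, we get an isomorphism of lax monoidal functors
\begin{equation}\label{eq:formula}
F_\bd(V)\cong\Ind_{H_G}^G\big(T(V)^S\big).
\end{equation}

The functions $\tau(s,s')(m)$ and $\gamma(s)(m,m')$ of the product cocycle equal $1$ for $s,s'\in K$ and $m,m'\in G$. So \eqref{eq:datum} shows that $\beta(s,m)=\epsilon_s(m)$ is a bicharacter on $S\times M$. Let $S_0\le S$ and $M_0\le M$ be its kernels. Each of $S/S_0$ and $M/M_0$ embeds in the character group of the other. Hence they are dual abelian groups, and
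\begin{equation}\label{eq:dual}
|S:S_0|=|M:M_0|,\qquad p\nmid|M:M_0|.
\end{equation}
Moreover $T(\one)^S=\bigoplus_{m\in M_0}\Bbbk e_m$. Thus $F_\bd(\one)$ is the simple algebra of a datum for $(G,\omega)$ with subgroups $M_0\lhd H_G$.

\subsection{The classification of exact functors}

\begin{Definition}\label{def:adm}
A datum $\bd$ is \emph{admissible relative to $Z$} if it is trivial on $Z$, the projection $N\to K$ is surjective, $S_0=1$, and $p\nmid|M|$. For $Z=1$ this is the notion from the introduction.
\end{Definition}

\begin{Theorem}\label{thm:class}
Let $\cB=\cZ_Z(K,\eta)$ and $\cD=\cZ(G,\omega)$, in any characteristic, and let $\bd$ range over data trivial on $Z$.
\begin{enumerate}
\item[(a)] Every exact braided Frobenius monoidal functor $F\colon\cB\to\cD$ with $F(\one)$ simple is isomorphic, as a lax monoidal functor, to $F_\bd$ for a unique class of data $\bd$.
\item[(b)] The lax monoidal functor $F_\bd$ extends to a Frobenius monoidal functor if and only if it is exact, if and only if $p\nmid|S|$. The extension is braided, and is unique up to rescaling $(\nu,\varepsilon)\mapsto(t^{-1}\nu,t\varepsilon)$.
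\item[(c)] A separable extension exists if and only if $\bd$ is admissible relative to $Z$, and it is then unique.
\end{enumerate}
In particular, exact connected SBF functors $\cB\to\cD$ are classified by classes of data admissible relative to $Z$. They are ribbon and finite in number.
\end{Theorem}

\begin{proof}
(a) By Proposition \ref{prop:kernel}, $F\cong F_X$ for a non-zero commutative algebra $X$, unique up to isomorphism. Let $J\subseteq X$ be an ideal. Then $F_J$ is a subfunctor of $F$, and $F_J(\one)$ is an ideal of $F(\one)$. If $F_J(\one)=F(\one)$, then $J$ contains the unit and $J=X$. If $F_J(\one)=0$, then the non-degenerate pairing $b_V$ vanishes on $F(V^*)\otimes F_J(V)$. So $F_J=0$ and $J=0$. Thus $X$ is simple, and Lemma \ref{lem:alg} applies.

(b) A Frobenius monoidal functor commutes with duals by Lemma \ref{lem:pairing}, so a left exact one is exact. If $F_\bd$ is exact, then so is the functor $V\mapsto V^S$ on $\Rep(K/Z)$, since it is the direct summand $n=1$ of $T(V)^S$. Applying it to the augmentation $\Bbbk[K/Z]\to\Bbbk$ gives $p\nmid|S|$.

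Now let $p\nmid|S|$, and let $\varepsilon$ be the counit of $F_\bd(\one)$ from the proof of Lemma \ref{lem:alg}. Different summands in \eqref{eq:formula} are orthogonal for $b_V$, and $G$ permutes them transitively. On the base summand, $b_V$ is the restriction to $S$-invariants of the pairing
\[
T(V^*)\otimes T(V)\to\Bbbk,\qquad
(f\otimes e_n)\otimes(v\otimes e_{n'})\mapsto\delta_{nn',1}\,\kappa(n,n')^{-1}\ev_V(f\otimes v).
\]
This pairing is perfect and $S$-invariant. As $p\nmid|S|$, its restriction is perfect. Lemma \ref{lem:pairing} gives the extension, and Lemma \ref{lem:alg}(b) gives uniqueness.

(c) Suppose that $F_\bd$ is separable. Then $F_\bd(\one)$ is separable, so $p\nmid|M_0|$, and hence $p\nmid|M|$ by \eqref{eq:dual}. By (b) and Lemma \ref{lem:crit}, $d_{F_\bd}=\FPdim=\dim$. That is,
\begin{equation}\label{eq:dim}
\dim T(V)^S=|M_0|\dim V\qquad\text{for all }V\in\cB.
\end{equation}
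For $V=\Bbbk[K/Z]$ in degree $1$, the $S$-module $T(V)$ is free of dimension $|M|\dim V$. So \eqref{eq:dim} gives $|S|=|M:M_0|$, whence $S_0=1$. If $N_K\neq K$, then by Jordan's theorem some conjugacy class of $K$ misses $N_K$. A non-zero $V$ supported on this class has $T(V)=0$, contradicting \eqref{eq:dim}. Thus $\bd$ is admissible.

Conversely, let $\bd$ be admissible. Then $S$ is abelian with $p\nmid|S|$, and every character of $S$ has the form $\beta(-,m)$ with $m\in M$. By (b) and Lemma \ref{lem:alg}(b), there is a unique Frobenius extension whose coproduct on $F_\bd(\one)$ is a section of the product. By Lemma \ref{lem:sep} and \eqref{eq:formula}, it remains to prove
\[
T(V)^S\,T(W)^S=T(V\otimes W)^S .
\]

The product \eqref{eq:prod} is surjective. Indeed, if $v\in V_a$, $w\in W_b$ and $n_K=ab$, choose $n'\in N$ with $n'_K=a$. Then $(v\otimes w)\otimes e_n$ is a multiple of $(v\otimes e_{n'})(w\otimes e_{n'^{-1}n})$. Decomposing into weight spaces for $S$, we obtain
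\[
T(V\otimes W)^S=\sum_\chi T(V)^\chi\,T(W)^{\chi^{-1}}.
\]
Write $\chi=\beta(-,m)$. Right multiplication by $e_m\in T(\one)$ is bijective and shifts weights by $\chi$, so $T(V)^\chi=T(V)^Se_m$. For $\xi\in T(V)$ and $\zeta\in T(W)$ of $G$-degrees $g$ and $g'$, we have $(\xi e_m)\zeta=\omega(g,m,g')^{-1}\xi(e_m\zeta)$. The weight spaces are $G$-graded, so
\[
T(V)^\chi\,T(W)^{\chi^{-1}}=T(V)^S\big(e_mT(W)^{\chi^{-1}}\big)\subseteq T(V)^S\,T(W)^S .
\]
This proves (c). The final statement follows from (a)--(c) and Lemma \ref{lem:dec}.
\end{proof}

Together with Theorem \ref{thm:exact}, this proves the first theorem of the introduction.

\subsection{Non-exact functors}\label{sec:brauer}

Let $p>0$, let $Q\le K$ be a $p$-subgroup, and put $L=C_K(Q)$. Since $\Bbbk^\times$ is uniquely $p$-divisible, $H^i(Q,\Bbbk^\times)=0$ for $i>0$. So inflation $H^3(QL/Q,\Bbbk^\times)\to H^3(QL,\Bbbk^\times)$ is bijective. After changing $\eta$ by a coboundary on $K$, we may and do assume that $\eta|_{QL}$ is inflated from $QL/Q$.

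Then $\tau$ and $\gamma$ equal $1$ when all their arguments lie in $QL$ and one lies in $Q$. Hence, for $V\in\cZ(K,\eta)$ and $l\in L$, the space $V_l$ is a linear representation of $Q$. The operators $h\colon V_l\to V_{{}^hl}$ with $h\in L$ are $Q$-linear.

\begin{Proposition}\label{prop:brauer}
Let $D$ be a finite group, and let $\Phi\colon\Rep(Q)\to\cZ(D,1)$ be a braided strong monoidal functor that kills all modules induced from proper subgroups. Then
\[
\Pi_\Phi\colon\cZ(K,\eta)\to\cZ(L\times D,\eta|_L\times1),\qquad\Pi_\Phi(V)=\bigoplus_{l\in L}\Phi(V_l),
\]
is a braided strong monoidal functor. It is ribbon if $\Phi$ is, and it is not exact if $Q\ne1$.
\end{Proposition}

\begin{proof}
Let $h\in L$ act by $\Phi(h)$. The relations among these operators involve only scalars on each $V_l$, so $\Phi$ preserves them.

For $l\in L$, consider $(V\otimes W)_l=\bigoplus_{a\in K}V_a\otimes W_{a^{-1}l}$. The group $Q$ permutes the summands with $a\notin L$ without fixed points. Their sum is therefore a sum of modules induced from proper subgroups, and is killed by $\Phi$. On the summands with $a\in L$, the group $Q$ acts diagonally. So the tensor structure of $\Phi$ gives natural isomorphisms $\Pi_\Phi(V)\otimes\Pi_\Phi(W)\cong\Pi_\Phi(V\otimes W)$.

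These isomorphisms respect the $L$-actions and the associators, since in fixed degrees from $L$ the same scalars $\gamma$ and $\eta^{-1}$ occur on both sides. On $V_a\otimes W_b$ with $a,b\in L$, the braiding is $\id\otimes a$ followed by the flip, and $\Phi$ sends the flip to the braiding of $\cZ(D,1)$. The composite is the braiding of the target. The twist of the target on $\Phi(V_l)$ is $\Phi(l)$ composed with the twist of $\cZ(D,1)$, which gives the claim about twists. Finally, if $Q\ne1$, the monomorphism $\one\to\Bbbk K$ is sent to $\one\to0$.
\end{proof}

\begin{Theorem}\label{thm:infinite}
\begin{enumerate}
\item[(a)] If $p\in\{2,3\}$ divides $|K|$, then there is a non-exact braided strong monoidal functor from $\cZ(K,\eta)$ to a DW category. For $p=2$ it can be chosen ribbon.
\item[(b)] If $p=2$ and $Q\le K$ is a non-cyclic $2$-subgroup, then there are infinitely many non-isomorphic ribbon braided strong monoidal functors $\cZ(K,\eta)\to\cZ(C_K(Q),\eta)$.
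\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Take $Q$ of order $p$, and let $\Phi$ be the semisimplification functor of $\Rep(Q)$ \cite{EO}, which kills free modules. For $p=2$ its target is $\Vect$. For $p=3$ its target is the category of super vector spaces. This embeds in $\cZ(\mathbb Z/2,1)$, by sending the odd line to the sign representation in the non-trivial degree. Now apply Proposition \ref{prop:brauer}.

(b) Apply Proposition \ref{prop:brauer} to the functors $\Phi_\lambda$, $\lambda\in\Bbbk$, of Lemma \ref{lem:family}, and call the results $\Pi_\lambda$. On $\Rep(K)$, the underlying vector space of $\Pi_\lambda(V)$ is $\Phi_\lambda(\Res_QV)$. The pair of linear maps
\[
\big(\Pi_\lambda(\Ind_Q^K\hat x),\ \Pi_\lambda(\Ind_Q^K\hat y)\big)
\]
is a finite-dimensional representation of the Kronecker quiver. Its isomorphism class depends only on that of $\Pi_\lambda$. The identity functor is a summand of $\Res_Q\Ind_Q^K$, so this representation has the indecomposable summand $(\lambda,1)\colon\Bbbk\rightrightarrows\Bbbk$. These summands are non-isomorphic for different $\lambda$. By the Krull--Schmidt theorem, each isomorphism class of functors contains $\Pi_\lambda$ for only finitely many $\lambda$. As $\Bbbk$ is infinite, the claim follows.
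\end{proof}

\subsection{Cyclic Sylow subgroups in characteristic two}\label{sec:cyclic}

Let $p=2$, and assume that a Sylow $2$-subgroup $K_2$ of $K$ is cyclic. For a connected SBF functor $F\colon\cZ(K,\eta)\to\cD$, define its \emph{vertex} to be the smallest $Q\le K_2$ with $F(\Bbbk[K/Q])\ne0$. It exists because $\one$ is a summand of $\Bbbk[K/K_2]$. By Lemma \ref{lem:crit}, $F$ is exact if and only if its vertex is trivial.

Let $1\ne Q\le K_2$, let $Q'$ be its subgroup of index $2$, and put $L=C_K(Q)$. The group $N_K(Q)/L$ has odd order and embeds in the $2$-group $\operatorname{Aut}(Q)$. So $N_K(Q)=L$. For each $Q$, we fix a normalization of $\eta$ as in Section \ref{sec:brauer}.

Let $\Phi\colon\Rep(Q)\to\Vect_{D_Q}$ be the semisimplification functor of Lemma \ref{lem:cyc}; the group $D_Q$ is elementary abelian of order $|Q|/2$. Regard $\Vect_{D_Q}$ as the objects of $\cZ(D_Q,1)$ with trivial action. By Lemma \ref{lem:cyc}(c), $Q$ acts trivially on $\Pi_\Phi(V)$. So Proposition \ref{prop:brauer} gives a ribbon braided strong monoidal functor
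\[
\Pi_Q\colon\cZ(K,\eta)\to\cB_Q:=\cZ_{Q\times D_Q}(L\times D_Q,\eta|_L\times1).
\]
For $Q=1$ we put $D_Q=1$ and $\Pi_Q=\id$.

\begin{Lemma}\label{lem:Pi}
Let $Q\neq1$ and $\Pi=\Pi_Q$. Let $R\cong\Bbbk[K/Q]$ be the algebra of functions on $K/Q$.
\begin{enumerate}
\item[(a)] $\Pi(R)\cong\Bbbk[L/Q]$ is a non-zero projective object of $\cB_Q$.
\item[(b)] The map $\Hom(V,W\otimes R)\to\Hom(\Pi V,\Pi(W\otimes R))$ is surjective. Each morphism in its kernel factors through $V\otimes\Bbbk[K/Q']$.
\item[(c)] Every object of $\cB_Q$ is a direct summand of some $\Pi V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Only the fixed points of $Q$ on $K/Q$ survive under $\Phi$, and they form $N_K(Q)/Q=L/Q$.

(b) By rigidity we may take $V=\one$. Evaluation at the trivial coset gives
\[
\Hom(\one,W\otimes R)\cong\Hom_Q(\Bbbk,W_1),\qquad
\Hom(\one,\Pi W\otimes\Pi R)\cong\Hom_{\Vect_{D_Q}}(\one,\Phi(W_1)).
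\]
Under these identifications our map is the one given by $\Phi$, which is full. A morphism in the kernel has the form $\one\to\Ind_Q^K\Bbbk\xrightarrow{\Ind w}\Ind_Q^KW_1\cong W_1\otimes R$, with $\Phi(w)=0$. By Lemma \ref{lem:cyc}(b), $w$ factors through $\Bbbk[Q/Q']$. So the morphism factors through $\Bbbk[K/Q']$.

(c) Summands of objects $\Pi V$ are closed under sums and tensor products. Each object of $\cB_Q$ is a sum of objects $Y\otimes\Bbbk_\delta$, with $Y\in\cZ_Q(L,\eta)$ and $\delta\in D_Q$. In $\Ind_L^KY$, the subspace $Y$ has a graded $L$-stable complement. As $Q$ acts trivially on $Y$, it follows that $Y$ is a summand of $\Pi(\Ind_L^KY)$.

For $Q_0<Q$, let $V=\ker(\Bbbk[K/Q_0]\to\Bbbk)$. The stabilizers of $Q$ on $K/Q_0$ have order at most $|Q_0|$, so they lie in $Q_0$. Hence the $Q$-set $K/Q_0$ retracts onto $Q/Q_0$. So $\Res_QV$ is the sum of $\ker(\Bbbk[Q/Q_0]\to\Bbbk)$ and a permutation module without fixed basis vectors. Thus $\Pi V$ is one-dimensional, and by Lemma \ref{lem:cyc}(a) the $D_Q$-degrees of these objects generate $D_Q$. Tensoring with characters of $L/Q$, we obtain every $\Bbbk_\delta$.
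\end{proof}

\begin{Theorem}\label{thm:cyclic}
Let $p=2$ and let $K_2$ be cyclic. Consider pairs $(Q,\bd)$, where $Q\le K_2$ and $\bd$ is a class of data for
\[
\big((C_K(Q)\times D_Q)\times G,\ (\eta^{-1}\times1)\times\omega\big)
\]
that is admissible relative to $Q\times D_Q$. Then $(Q,\bd)\mapsto F_\bd\circ\Pi_Q$ is a bijection onto the isomorphism classes of all connected SBF functors $\cZ(K,\eta)\to\cZ(G,\omega)$. In particular, these functors are ribbon and finite in number.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:class}, it suffices to show that composition with $\Pi=\Pi_Q$ is a bijection from classes of exact connected SBF functors on $\cB_Q$ to classes of connected SBF functors with vertex $Q$. We may assume $Q\ne1$. If $F'$ is an exact connected SBF functor, it kills no non-zero object. So $F'\Pi$ has vertex $Q$.

Let $F$ have vertex $Q$. Since $d_F$ is multiplicative, $F$ kills the kernels in Lemma \ref{lem:Pi}(b). Let $\iota_W\colon W\to W\otimes R$ insert the unit, and put $\partial=\iota_{W\otimes R}-\iota_W\otimes\id$. The Amitsur complex $0\to W\to W\otimes R\to W\otimes R^{\otimes2}\to\cdots$ becomes contractible after tensoring with $R$. By Lemma \ref{lem:crit}(a), the sequence
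\[
0\to F(W)\xrightarrow{F(\iota_W)}F(W\otimes R)\xrightarrow{F(\partial)}F(W\otimes R\otimes R)
\]
is exact.

Given $f\colon\Pi V\to\Pi W$, choose a \emph{lift}, that is, a morphism $\tilde f\colon V\to W\otimes R$ with $\Pi(\tilde f)=\Pi(\iota_W)f$. By Lemma \ref{lem:Pi}(b), a lift exists and $F(\tilde f)$ does not depend on the choice. Also $\Pi(\partial\tilde f)=0$, and hence $F(\partial\tilde f)=0$. So there is a unique $F'(f)\colon F(V)\to F(W)$ with
\[
F(\tilde f)=F(\iota_W)F'(f).
\]
Clearly $F'$ is linear, and $F'(\Pi h)=F(h)$ for every morphism $h$ of $\cZ(K,\eta)$.

Let $g\colon\Pi W\to\Pi U$ have a lift $\tilde g$, and put $\hat g=(\id\otimes m_R)(\tilde g\otimes\id)$. Then $\hat g\iota_W=\tilde g$, so $\hat g\tilde f$ is a lift of $gf$. Moreover,
\[
F(\hat g\tilde f)=F(\tilde g)F'(f)=F(\iota_U)F'(g)F'(f).
\]
So $F'$ respects composition.

Next, $\id_U\otimes\tilde f$ is a lift of $\id_{\Pi U}\otimes f$. Apply naturality of $\mu$ and $\nu$ to $\tilde f$ and $\iota_W$, and cancel the monomorphisms $F(\iota_{U\otimes W})$ and $\id\otimes F(\iota_W)$. This gives
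\[
F'(\id\otimes f)\mu_{U,V}=\mu_{U,W}(\id\otimes F'(f)),\qquad
\nu_{U,W}F'(\id\otimes f)=(\id\otimes F'(f))\nu_{U,V}.
\]
Conjugating by the braiding gives naturality in the other variable.

Thus $F'$ is an SBF functor on the braided category that has the objects of $\cZ(K,\eta)$ and the morphism spaces $\Hom(\Pi V,\Pi W)$; its remaining axioms are those of $F$. By Lemma \ref{lem:Pi}(c), the idempotent completion of this category is $\cB_Q$. So $F'$ extends to a connected SBF functor on $\cB_Q$ with $F'\Pi\cong F$. It does not kill the projective object $\Pi R$, and is therefore exact.

Finally, let $F'$ and $F''$ be exact connected SBF functors on $\cB_Q$, and let $\psi\colon F'\Pi\to F''\Pi$ be an isomorphism of SBF functors. Naturality for $\tilde f$ and $\iota_W$ gives
\[
F''(\Pi\iota_W)F''(f)\psi_V=F''(\Pi\iota_W)\psi_WF'(f).
\]
Since $F''(\Pi\iota_W)$ is a monomorphism, $\psi$ is natural for all $f$. It therefore extends to an isomorphism $F'\cong F''$.
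\end{proof}

\subsection{Special cases}

In this subsection $Z=1$.

\begin{Example}
For $K=1$, a datum is admissible if and only if $p\nmid|N|$, and $F_\bd(\Bbbk)=A(\bd)$. By Lemmas \ref{lem:alg} and \ref{lem:dec}, these algebras are exactly the connected \'etale algebras. Since $\varepsilon u$ is a non-zero multiple of $|G:H|$, the rigid Frobenius algebras among them are those with $p\nmid|G:H|$. This recovers \cite[Theorem 3.29]{HLR}.
\end{Example}

\begin{Example}
Let $\varphi\colon K\to G$ be a homomorphism with $\eta=\varphi^*\omega$. Take $H=N$ to be its graph, and $\kappa=\epsilon=1$. Then $F_\bd$ is Frobenius monoidal if and only if $p\nmid|\ker\varphi|$. It is separable if and only if $\varphi$ is injective, and it is then the induction functor of \cite{HLR}.

The graph of $\varphi\colon G\to K$, with $\omega=\varphi^*\eta$, always gives a Frobenius monoidal functor. This one is separable if and only if $\varphi$ is surjective and $p\nmid|\ker\varphi|$.
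\end{Example}

\begin{Corollary}
For admissible $\bd$ we have $|G|=|K|\cdot|H:N|\cdot\dim F_\bd(\one)$. Hence a non-zero exact SBF functor $\cZ(K,\eta)\to\cZ(G,\omega)$ can exist only if $|K|$ divides $|G|$. In every characteristic, exact braided strong monoidal functors are classified by admissible data with $H_G=G$ and $M_0=1$.
\end{Corollary}

\begin{proof}
Combine $|H|=|S||H_G|$, $|N|=|K||M|$, $|M|=|S||M_0|$ and $\dim F_\bd(\one)=|G:H_G||M_0|$. By Lemma \ref{lem:sep}, an SBF functor is strong monoidal if and only if $F(\one)\cong\one$.
\end{proof}

\begin{Example}
Let $K$ and $G$ be $p$-groups, where $p$ is the characteristic and is odd. We may take $\eta=\omega=1$. For an admissible datum, $M=S=1$. So $H$ embeds in $G$, and $H=N\times L$ with $N\cong K$ and $L=\ker(H\to K)$. Since $H^2(N,\Bbbk^\times)$ and $\Hom(N,\Bbbk^\times)$ are trivial, we may take $\kappa=\epsilon=1$. Hence every connected ribbon SBF functor has the form $V\mapsto\Ind_{K\times L}^G(V\boxtimes\one)$ for an embedding $K\times L\hookrightarrow G$. This is a converse to the first theorem of \cite{HLR} for such groups.
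\end{Example}

\begin{Remark}
Separability cannot be dropped from Theorem \ref{thm:exact}. Let $p$ divide $|K|$, and compose the semisimplification of $\cZ(K,\eta)$ with $\Hom(\one,-)$. By Lemma \ref{lem:pairing}, this is a ribbon braided Frobenius monoidal functor to $\Vect$ sending $\one$ to $\Bbbk$. It kills $\Bbbk K\supset\one$, so it is not exact.
\end{Remark}

\appendix
\section{Modules over $2$-groups}\label{app}

Here $p=2$, and $\Omega$ denotes the Heller shift. The semisimplification of $\Rep(Q)$ is its quotient by the negligible morphisms, that is, by those $f$ with $\operatorname{tr}(gf)=0$ for all $g$. It is a semisimple symmetric tensor category, whose simple objects are the indecomposable modules of odd dimension \cite{EO}. The first lemma collects known facts about cyclic groups; compare \cite{EO,CEO}.

\begin{Lemma}\label{lem:cyc}
Let $Q$ be cyclic of order $2^r>1$, and let $\Phi$ be the semisimplification functor of $\Rep(Q)$.
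\begin{enumerate}
\item[(a)] The target of $\Phi$ is $\Vect_{D_Q}$ with trivial associator and braiding, where $D_Q\cong(\mathbb Z/2)^{r-1}$. This group is generated by the classes of $\ker(\Bbbk[Q/Q_0]\to\Bbbk)$ for $Q_0<Q$.
\item[(b)] The functor $\Phi$ kills modules induced from proper subgroups. A morphism $\Bbbk\to V$ killed by $\Phi$ factors through $\Bbbk[Q/Q']$, where $|Q:Q'|=2$.
\item[(c)] For $q\in Q$, the functor $\Phi$ sends the endomorphism $q$ of any module to the identity.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\Bbbk Q=\Bbbk[t]/(t^{2^r})$ and $J_i=\Bbbk[t]/(t^i)$.

(a) Let $0<i<2^j\le2^r$. Over the quotient of $Q$ of order $2^j$, we have $J_{2^j-1}=\Omega\Bbbk$ and $J_{2^j-i}=\Omega J_i$. So $J_{2^j-1}\otimes J_i$ is the sum of $J_{2^j-i}$ and copies of $J_{2^j}$. It follows that each $\Phi(J_{2^j-1})$ has square $\one$. By induction on $i$, each $\Phi(J_i)$ with $i$ odd is a product of these objects. Hence the $2^{r-1}$ simple objects form an elementary abelian group with the stated generators. A pointed braided category is determined by its quadratic form \cite{JS}. In a symmetric category this form takes values in $\{\pm1\}$, and here $-1=1$.

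(b) Inducing $J_i$ from $Q_0$ gives $J_{i|Q:Q_0|}$, which has even dimension if $Q_0\neq Q$. A morphism $\Bbbk\to V$ is negligible precisely when the image $v$ of $1$ lies in $tV$. Then $v=tw$ with $t^2w=0$, so the morphism factors through $J_2=\Bbbk[Q/Q']$.

(c) The endomorphism $q-1$ is nilpotent and commutes with all endomorphisms, so it is negligible.
\end{proof}

\begin{Lemma}\label{lem:family}
Let $Q$ be a non-cyclic $2$-group. There are morphisms $\hat x,\hat y\colon U\to\Bbbk$ in $\Rep(Q)$ and symmetric strong monoidal functors $\Phi_\lambda\colon\Rep(Q)\to\Vect$, for $\lambda\in\Bbbk$, with the following properties. Each $\Phi_\lambda$ kills the modules induced from proper subgroups, $\Phi_\lambda(\hat y)$ is invertible, and $\Phi_\lambda(\hat x)=\lambda\Phi_\lambda(\hat y)$.
\end{Lemma}

\begin{proof}
First let $Q=E$ be the Klein four-group, so that $H^*(E,\Bbbk)=\Bbbk[x,y]$. Let $\Lambda(V)$ be the degree zero part of $H^*(E,V)[y^{-1}]$. It is a finitely generated module over $\Bbbk[t]$, where $t=x/y$. Let $\bar\Lambda(V)$ be its quotient by the torsion submodule. The cup product makes $\bar\Lambda$ a symmetric lax monoidal functor to free $\Bbbk[t]$-modules, with $\bar\Lambda(\Bbbk)=\Bbbk[t]$. If the dimensions of the groups $H^i(E,V)$ are bounded, then $\Lambda(V)$ is finite-dimensional and $\bar\Lambda(V)=0$. By Shapiro's lemma, this applies to modules induced from proper subgroups.

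We claim that $\bar\Lambda(V)\otimes_{\Bbbk[t]}\bar\Lambda(W)\to\bar\Lambda(V\otimes W)$ is bijective. An indecomposable $V$ is projective, periodic, or isomorphic to $\Omega^n\Bbbk$ for some $n\in\mathbb Z$ \cite[Section 4.3]{Ben}. In the first two cases, $V$ and $V\otimes W$ have cohomology of bounded dimension, so both sides vanish. In the third case, cup product with the tautological class $\sigma_n\in\hat H^n(E,\Omega^n\Bbbk)$ gives isomorphisms $\hat H^i(E,W)\cong\hat H^{i+n}(E,\Omega^n\Bbbk\otimes W)$. Only high degrees matter for $\Lambda$. So $\Lambda(\Omega^n\Bbbk)$ is free on $\sigma_n/y^n$, and the claim follows.

Put $\Phi_\lambda=\bar\Lambda/(t-\lambda)\bar\Lambda$, and let $\hat x,\hat y\colon\Omega\Bbbk\to\Bbbk$ represent $x,y$. These morphisms send $\sigma_1/y$ to $t$ and to $1$, as required.

A general non-cyclic $Q$ surjects onto $E$, and we use induction on $|Q|$. If the kernel is non-trivial, it contains a central involution $z$ of $Q$. Consider
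\[
\Psi\colon\Rep(Q)\to\Rep(Q/\langle z\rangle),\qquad\Psi(V)=\ker(z-1)/\operatorname{im}(z-1).
\]
The evident map $\Psi(V)\otimes\Psi(W)\to\Psi(V\otimes W)$ is bijective, since over $\langle z\rangle$ every module is a sum of trivial and free modules. So $\Psi$ is symmetric strong monoidal, and it is the identity on inflated modules. It kills modules induced from a subgroup not containing $z$. If $z\in Q_0<Q$, it sends modules induced from $Q_0$ to modules induced from $Q_0/\langle z\rangle$. Now compose $\Psi$ with the functors for $Q/\langle z\rangle$, and inflate $\hat x$ and $\hat y$.
\end{proof}

\end{document}
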